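\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\medskip}

\begin{document}
\title[Asymptotically periodic Monge-Amp\`ere measures]{Entire solutions of the Monge-Amp\`ere equation with asymptotically periodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J96; 35B40; 35B53}
\keywords{Monge-Amp\`ere equation, Alexandrov solution, Liouville theorem, periodic measure, potential estimate}

\begin{abstract}
Let $u$ be a convex solution of $\det(D^2u)=\nu$ in $\R^n$, $n\ge2$, where the measure $\nu$ approaches an arbitrary nonzero periodic measure at the rate $|x|^{-\beta}$. For every $\beta>0$ we show that $u$ is a quadratic polynomial plus a periodic function, up to an error of optimal order. For $\beta>n$ we find the leading term of the error. No regularity or positivity is assumed. The proof rests on a J\"orgens-Calabi-Pogorelov theorem without periodicity, valid whenever the averages of $\nu$ over large balls converge uniformly at a Dini rate.
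\end{abstract}

\maketitle

\section{Introduction}

This article concerns the classification of convex solutions of
\begin{equation}\label{ma}
\det(D^2u)=\nu\quad\mbox{in }\R^n,\qquad n\ge 2.
\end{equation}
The right hand side is a nonnegative, locally finite Borel measure, and a function $f$ is identified with $f\,dx$. The equation is understood in the sense of Alexandrov: the measure $Mu(F):=|\partial u(F)|$ equals $\nu$.

For $\nu=1$ all solutions are quadratic, by J\"orgens \cite{J}, Calabi \cite{Cal} and Pogorelov \cite{P}. For periodic $\nu\ne0$ they are quadratic up to a periodic function. This was proved by Caffarelli-Li \cite{CL2} for positive H\"older densities, by Li-Lu \cite{LL} for densities between two positive constants, and by Jin-Li-Tran-Tu \cite{JLTT} for all measures.

Teixeira and Zhang \cite{TZ} considered densities $f$ that approach a positive periodic function $f_p\in C^{1,\alpha}$. They showed that the same description holds up to a decaying error, provided that $n\ge3$, $\beta>2$, and $\nabla^j(f^{1/n}-f_p^{1/n})=O(|x|^{-\beta-j})$ for $0\le j\le3$. The strongest result of this kind known to us is due to Qi and Bao \cite{QB}. They still require $n\ge3$, $\beta>2$ and $f_p>0$, but only $f_p\in C^\alpha$ and a weighted $C^\alpha$ bound on $f-f_p$.

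Our purpose is to remove the restrictions on the dimension, the rate, the regularity and the positivity. Let $\mathcal A_d$ be the set of symmetric positive definite matrices of determinant $d$, and put $q_A(x)=\frac12x'Ax$, $q=q_I$. Given two measures, write $\nu=f\,d\lambda$ and $\mu=g\,d\lambda$ with a common measure $\lambda$, and set
$$m(x,r)=\int_{B(x,r)}|f-g|\,d\lambda,\qquad k(x,r)=\Big(\int_{B(x,r)}|f^{\frac1n}-g^{\frac1n}|^n\,d\lambda\Big)^{\frac1n}.$$
These quantities do not depend on $\lambda$, and $k^n\le m$. We assume
\begin{align}
&\mu\ne0\mbox{ is periodic with respect to a lattice of rank }n,\label{per}\\
&k(x,1)\le C_0(1+|x|)^{-\beta}\quad\mbox{for all }x\in\R^n.\label{dec}
\end{align}
Let $d$ be the mass of $\mu$ per unit volume. The hypotheses of \cite{TZ}, and those of \cite{QB}, imply (\ref{per}) and (\ref{dec}). Define
$$\Phi_\beta(r)=\begin{cases}
r^{2-\beta},&0<\beta<n,\ \beta\ne1,2,\\
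r\log r,&\beta=1,\\
r^{2-\beta}\log r,&\beta\in\{2,n\},\ n\ge3,\\
r^{2-n},&\beta>n\ge3,\\
(\log r)^2,&\beta=n=2,\\
\log r,&\beta>n=2.
\end{cases}$$
Let $\Gamma$ be the usual fundamental solution, $\Delta\Gamma=\delta_0$. Our main result is:

\begin{thm}\label{thm1}
Let $n\ge2$ and $\beta>0$, assume (\ref{per}) and (\ref{dec}), and let $u$ be a convex solution of (\ref{ma}).

(i) There are $A\in\mathcal A_d$, $b\in\R^n$ and a function $p$ with the periods of $\mu$ such that $q_A+p$ is convex, $M(q_A+p)=\mu$, and
$$u(x)=\tfrac12x'Ax+b\cdot x+p(x)+O(\Phi_\beta(|x|))\quad\mbox{as }|x|\to\infty.$$

(ii) If $\beta>n$, then $\sigma:=\int_{\R^n}d(\nu-\mu)$ is finite, and $p$ can be chosen so that
$$u(x)=\tfrac12x'Ax+b\cdot x+p(x)+\frac{\sigma}{\sqrt d}\,\Gamma(A^{1/2}x)+o(|x|^{2-n}).$$

(iii) Every $A\in\mathcal A_d$ occurs, and $A$ determines $u$ up to an affine function.
\end{thm}

Periodicity plays a small part in the proof. We say that $\nu$ has \emph{Dini mean} $d>0$ if there is a nonincreasing function $\omega$ such that
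\begin{equation}\label{dini}
\Big|\frac{\nu(B(x,r))}{d\,|B(x,r)|}-1\Big|\le\omega(r)\quad(x\in\R^n,\ r\ge1),\qquad\int_1^\infty\frac{\omega(r)}r\,dr<\infty.
\end{equation}
Examples include finite sums of periodic measures with unrelated lattices, and unit point masses placed on any bounded perturbation of a lattice. We deduce Theorem \ref{thm1} from the next two theorems and their proofs.

\begin{thm}\label{thm2}
Let $n\ge2$ and let $\nu$ have Dini mean $d$. Every convex solution of (\ref{ma}) satisfies $u=q_A+o(|x|^2)$ for some $A\in\mathcal A_d$. For every $A\in\mathcal A_d$ such a solution exists, and it is unique up to an affine function.
\end{thm}

\begin{thm}\label{thm3}
Let $n\ge3$, let $\mu$ and $\nu$ both satisfy (\ref{dini}), and suppose $\int(1+|y|)^{2-n}d|\nu-\mu|<\infty$. Let $u,w$ be entire convex solutions of $Mu=\nu$, $Mw=\mu$ with the same matrix $A$. Then there is an affine function $\ell$ such that for all $x$
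$$|u-w-\ell|(x)\le C\int_{\R^n}\frac{d|\nu-\mu|(y)}{(1+|x-y|)^{n-2}}+C\int_1^\infty e^{-cr}k(x,r)\,dr,$$
where $C,c>0$ depend only on $n$, $\omega$ and $A$.
\end{thm}

Theorem \ref{thm2} contains the Liouville theorem of \cite{JLTT} and gives a different proof of it. If $n\ge3$, $\mu$ is periodic and $|\nu-\mu|(\R^n)<\infty$, Theorem \ref{thm3} shows that $u-w-\ell\to0$ at infinity. For $\mu=1$ this is due to Jin-Tu-Xiong \cite{JTX}, who also obtain sharp constants. Other results for $\mu=1$, with compactly supported or smooth perturbations, are in Caffarelli-Li \cite{CL1}, Bao-Li-Zhang \cite{BLZ}, Liu-Bao \cite{LB} (slow decay) and Hong \cite{H} (the leading coefficient).

The following examples show in what sense the theorems are sharp.

\begin{rem}\label{r1}
The rate $\Phi_\beta$ is optimal for all $n$ and $\beta$. For $\beta>n$ this follows from (ii). For $\beta\le n$ take $\mu=1$ and $u=q+tg$ with $t>0$ small. Here $g$ is smooth and equals, for large $|x|$, the function $x_1\log|x|$ if $\beta=1$ and $\Phi_\beta(|x|)$ otherwise. Then
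$$\det D^2u=1+t\Delta g+O(|D^2g|^2)=1+O(|x|^{-\beta}).$$
For $2<\beta\le n$ these examples satisfy the hypotheses of \cite{TZ,QB}. Thus the decay exponent $\min\{\beta,n-2\}$ printed in the arXiv version of \cite{TZ} has to be replaced by the exponent $\min\{\beta,n\}-2$ of \cite{QB}, and at $\beta=n$ both statements need a logarithm.
\end{rem}

\begin{rem}
The Dini condition is the exact threshold for quadratic asymptotics. Let $0<\omega\le1$ be nonincreasing. If $\int_1^\infty\omega\,dr/r<\infty$, every $f$ with $|f-1|\le\omega(|x|)$ has Dini mean $1$, with modulus $\omega(\sqrt r)+r^{-n/2}$. Suppose instead that the integral diverges. Let $\tilde\omega(s)$ be the average of $\omega(e^{s+\cdot})$ against a smooth probability density supported in $(0,1)$, and put
$$a(x)=t\sin\int_0^{\log\sqrt{1+|x|^2}}\tilde\omega,\qquad u=\tfrac12\big(e^{a}x_1^2+e^{-a}x_2^2+x_3^2+\dots+x_n^2\big).$$
Then $D^2u=\operatorname{diag}(e^a,e^{-a},1,\dots,1)+O(t\,\omega(|x|))$. For small $t>0$, $u$ is convex and $|\det D^2u-1|\le\omega(|x|)$, but $u/|x|^2$ has no limit along the $x_1$-axis.
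\end{rem}

\begin{rem}\label{r3}
If (\ref{dec}) is weakened to $m(x,1)\le C_0(1+|x|)^{-\beta}$, then (iii) is unchanged and (i) holds with error $O(\Phi_\beta(|x|)+|x|^{-\beta/n})$. The extra term comes from the last term in Theorem \ref{thm3}, and it cannot be dropped. Take $\mu=\sum_{z\in\mathbb Z^n}\delta_z$, $\nu=\mu+(1+|x|)^{-\beta}dx$ and $A=I$. Up to a constant, $q+p=\sum_i\varphi(x_i)$, where $\varphi$ interpolates $s^2/2$ linearly between integers. On each lattice cube the error is therefore convex, with Monge-Amp\`ere density $(1+|x|)^{-\beta}$. Its oscillation there is at least $c(1+|x|)^{-\beta/n}$.
\end{rem}

The main difficulty is that solutions may be piecewise affine, so the linearized equation has no ellipticity at small scales. Also, the second order increments used in \cite{CL2,TZ} are not suited to rough perturbations. We use instead that the difference of two nearly quadratic convex functions with the \emph{same} Monge-Amp\`ere measure is nearly harmonic, relative to its own size, whatever the measure is (Lemma \ref{harm}). For periodic measures, a related Harnack inequality with an error term is proved in \cite{JLTT}.

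Several ideas are borrowed. The iteration in step one follows Caffarelli \cite{C} and Caffarelli-Li \cite{CL1}. Lemma \ref{harm} is in the spirit of Savin's small perturbation theorem \cite{S}, and we iterate it in the manner of Avellaneda-Lin \cite{AL}. A different harmonic approximation for rough measures appears in \cite{GHO}. Taking the envelope of an extrapolation of two potentials is a device from pluripotential theory, see \cite{DDL}. Summing Dirichlet replacements over dyadic balls follows Wang \cite{W}.

The proof has five steps. Step one gives quadratic asymptotics and existence. Step two estimates the difference of two solutions with the same measure. Step three proves uniqueness and completes Theorem \ref{thm2}. Theorem \ref{thm3} is proved in step four, and Theorem \ref{thm1} in step five.

\section{Proof of the theorems}

Multiplying $u$ by a constant, we assume $d=1$. We write $B_r=B(0,r)$, and $\|\cdot\|_F$ for the supremum norm on $F$. A function $u$ is called \emph{$\eta$-flat in $B(x,r)$} if $\|u-q-\ell\|_{B(x,r)}\le\eta r^2$ for some affine $\ell$.

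From Monge-Amp\`ere theory we use only the following classical facts, for which see \cite{F,G}.

\medskip

\noindent\emph{Theorem A: Let $S$ be a bounded open convex set and let $u,v$ be convex in $S$.}

\emph{(a) $Mu$ is weakly continuous under locally uniform convergence. If $Mu\le dx$ and a convex $C^2$ function $\varphi$ touches $u$ from below at $x$, then $\det D^2\varphi(x)\le1$.}

\emph{(b) If $u,v\in C(\bar S)$ and $u\ge v$ on $\partial S$, then $Mv(\{u<v\})\le Mu(\{u<v\})$. If moreover $Mu\le Mv$, then $u\ge v$.}

\emph{(c) If $u\in C(\bar S)$ vanishes on $\partial S$, then}
$$|u(x)|^n\le C(n)(\operatorname{diam}S)^{n-1}\operatorname{dist}(x,\partial S)\,Mu(S).$$

\emph{(d) The Dirichlet problem for a finite measure is uniquely solvable if the boundary values are constant, or if they are continuous and $S$ is a ball. For fixed boundary values, the solutions converge locally uniformly when the measures converge weakly with bounded mass.}

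\emph{(e) If $B_1\subset S\subset B_n$, $Mu=dx$ and $u=0$ on $\partial S$, then $u$ is smooth. Each derivative is bounded in terms of $n$, its order and the distance to $\partial S$.}

\medskip

We also need Minkowski's determinant inequality for measures. It is known (see \cite{D} for the complex version), and we include a short proof.

\begin{lem}\label{mink}
If $Mu=f^nd\lambda$ and $Mv=g^nd\lambda$ with $f,g\ge0$, then $M(u+v)\ge(f+g)^nd\lambda$.
\end{lem}

\begin{proof}
Partition a ball compactly contained in the domain into finitely many small Borel sets $Q$, and choose $x_Q\in Q$. Let $\tilde u,\tilde v$ have the boundary values of $u,v$ and the measures $\sum Mu(Q)\delta_{x_Q}$, $\sum Mv(Q)\delta_{x_Q}$. Since $\partial(\tilde u+\tilde v)(x_Q)=\partial\tilde u(x_Q)+\partial\tilde v(x_Q)$, the Brunn-Minkowski inequality gives
$$M(\tilde u+\tilde v)(\{x_Q\})\ge\big(\|f\|_{L^n(Q,\lambda)}+\|g\|_{L^n(Q,\lambda)}\big)^n\ge\int_Q(f+g)^nd\lambda.$$
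Refine the partition and use Theorem A(a),(d).
\end{proof}

\step{Step one: Quadratic asymptotics and existence}

Let $\nu$ satisfy (\ref{dini}). For a Borel set $F$, Fubini's theorem gives $|B_s|\nu(F)\le\int_{F+B_s}\nu(B(x,s))dx$ and $\int_F\nu(B(x,s))dx\le|B_s|\nu(F+B_s)$. Hence for $s\ge1$
\begin{equation}\label{nbhd}
\nu(F)\le(1+\omega(s))|F+B_s|,\qquad(1-\omega(s))|F|\le\nu(F+B_s).
\end{equation}
Applying this to ellipsoids with $s=\sqrt r$, we see that (\ref{dini}) is preserved by linear changes of variables of determinant one, with modulus $C(\omega(\sqrt r)+r^{-1/2})$. So whenever $A$ is given we may assume $A=I$.

Put $\gamma=\frac1{3n}$ and
$$\ve(r)=\inf_{s\ge1}\{\omega(s)+(s/r)^\gamma\},\qquad\ve^*(r)=\int_r^\infty\ve(t)\frac{dt}t.$$
The function $\ve$ is nonincreasing and $r^\gamma\ve(r)$ is nondecreasing. For $r\ge1$ we have $r^{-\gamma}\le\ve(r)\le\omega(\sqrt r)+r^{-\gamma/2}$. Thus $\ve^*(r)\to0$ as $r\to\infty$, and $\sum_{j\ge0}\ve(2^jr)\le C\ve^*(r)$.

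\begin{lem}\label{hom}
Let $S$ be open and convex with $E\subset S\subset nE$, where $E$ is an ellipsoid of inradius $\rho$, dilated about its center, and $\ve(\rho)\le\frac14$. If $Mu=\nu$ and $M\bar u=dx$ in $S$, and $u=\bar u=0$ on $\partial S$, then
$$\|u-\bar u\|_S\le C(n)\,\ve(\rho)|E|^{2/n}.$$
\end{lem}

\begin{proof}
Choose $s\ge1$ so that $\omega_0=\omega(s)$ and $\delta=s/\rho$ satisfy $\omega_0+\delta^\gamma\le2\ve(\rho)$. Write $E=x_0+TB_1$, replace $u$ by $|\det T|^{-2/n}u(x_0+T\cdot)$, and do the same for $\bar u$. Then $B_1\subset S\subset B_n$, and the transformed measure satisfies (\ref{nbhd}) with $\omega_0$ and $B_\delta$. By Theorem A(c) and convexity, $u$ and $\bar u$, extended by zero, are bounded in $C^{1/n}(\R^n)$. Put $\tau=C\delta^{1/n}$ with $C$ large.

Let $a^n=(1+\omega_0)(1+\delta^\gamma)$ and $F_j=\{u<a\bar u-j\tau\}$, $j\ge1$. Then $F_{j+1}+B_\delta\subset F_j\subset S$, so Theorem A(b) gives
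$$a^n|F_{j+1}|\le\nu(F_{j+1})\le(1+\omega_0)|F_j|.$$
Thus $|F_{j+1}|\le|F_j|/(1+\delta^\gamma)$. On the other hand $|F_j|\ge|B_\delta|$ if $F_{j+1}\ne\emptyset$. Hence $F_j$ is empty for $j\ge C\delta^{-\gamma}\log(1/\delta)$, and
$$a\bar u-u\le C\delta^{2\gamma}\log(1/\delta)\le C\delta^\gamma.$$

For the other bound let $a^n=(1-\omega_0)/(1+\delta^\gamma)$ and $F_j=\{a\bar u<u-j\tau\}$. Now $(1-\omega_0)|F_{j+1}|\le\nu(F_j)\le a^n|F_j|$, and the same argument gives $u-a\bar u\le C\delta^\gamma$. In both cases $|a-1|\le C\ve(\rho)$.
\end{proof}

Let $E_A(x,r)=\{y:(y-x)'A(y-x)<r^2\}$. Its inradius is $r\|A\|^{-1/2}$.

\begin{lem}\label{reg}
There are $c_0,C>0$, depending only on $n$, with the following property. Suppose that $Mu=\nu$ and $|u-P|\le er^2$ in $E_A(x,r)$, where $P$ is a quadratic polynomial with $D^2P=A\in\mathcal A_1$. Let $0<s\le r$ and $\rho=s\|A\|^{-1/2}$, and assume $e+\ve^*(\rho)\le c_0$. Then some quadratic polynomial $P_s$ satisfies
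\begin{gather*}
\|u-P_s\|_{E_A(x,s)}\le C(e+\ve(\rho))s^2,\\
\|A^{-1/2}D^2P_s\,A^{-1/2}-I\|\le C(e+\ve^*(\rho)).
\end{gather*}
\end{lem}

\begin{proof}
Normalize so that $E_A(x,r)$ becomes $B_1$ and $P$ becomes $q$. The set $S=\{u<\frac14\}$ satisfies $B_{1/2}\subset S\Subset B_1$. Solve $M\bar u=dx$ in $S$ with $\bar u=\frac14$ on $\partial S$. By comparison $|\bar u-q|\le e$. By Theorem A(e), $\bar u-q$ solves a uniformly elliptic linear equation in $B_{1/3}$ with uniformly smooth coefficients. Hence $\|\bar u-q\|_{C^3(B_{1/4})}\le Ce$.

The second order Taylor polynomial $P'$ of $\bar u$ at $0$ therefore has $D^2P'\in\mathcal A_1$ and $\|D^2P'-I\|\le Ce$. For a small $\theta=\theta(n)$ we have $|\bar u-P'|\le\frac12e\theta^2$ in $B_{2\theta}$. Lemma \ref{hom}, applied in the original variables, gives $|u-\bar u|\le C\ve(r\|A\|^{-1/2})$.

Repeating this construction gives polynomials $P_j$ with Hessians $A_j\in\mathcal A_1$ such that $|u-P_j|\le e_j(\theta^jr)^2$ in $E_{A_j}(x,\theta^jr)$, where $e_0=e$ and
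$$e_{j+1}=\tfrac12e_j+C\ve(\rho_j),\qquad\|A_j^{-1/2}A_{j+1}A_j^{-1/2}-I\|\le Ce_j.$$
Here $\rho_j=\theta^jr\|A\|^{-1/2}$, and the step is valid while $e_j$ is small and $\frac12A\le A_j\le2A$. The recursion gives
$$e_j\le e+C\ve(\rho_j),\qquad\sum_{i\le j}e_i\le2e+C\ve^*(\rho_j).$$
For small $c_0$, both conditions therefore persist as long as $\theta^jr\ge s$. Take for $P_s$ the last $P_j$ with $\theta^jr\ge2s$, or $P$ if there is none.
\end{proof}

Now let $u$ solve (\ref{ma}). Since $|\partial u(\R^n)|>0$, the domain of the Legendre transform of $u$ has an interior point. After subtracting the corresponding linear function, $u$ tends to $+\infty$ at infinity. Translating and adding a constant, we may assume $u\ge0=u(0)$.

The sets $S_t=\{u<t\}$ are bounded and exhaust $\R^n$, so the inradii of their John ellipsoids tend to infinity. Normalize $u-t$ on $S_t$ as in Lemma \ref{hom}. The result is within $o(1)$ of the corresponding $\bar u$ as $t\to\infty$. Since $\min\bar u\le-\frac12$, we have $\bar u\le-\frac14$ at the image of the origin. By Theorem A(c) this point stays away from the boundary. By Theorem A(e), the Taylor polynomial of $\bar u$ there approximates the normalized $u$ within $C\tau^3+o(1)$ on a ball of small radius $\tau$. Letting $\tau\to0$ slowly, we find polynomials $P_j$ with Hessians $A_j\in\mathcal A_1$ such that
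$$|u-P_j|\le e_jr_j^2\ \mbox{ in }E_{A_j}(0,r_j),\qquad e_j\to0,\qquad r_j\|A_j\|^{-1/2}\to\infty.$$

We claim that the $A_j$ are bounded. Fix $\rho$ large and apply Lemma \ref{reg} with $s=\rho\|A_j\|^{1/2}$ and $j$ large. Let $\xi$ be an eigenvector of length $\rho$ for the largest eigenvalue of $A_j$, so that $\xi'A_j\xi=s^2$. Then
$$2\|u\|_{B_\rho}\ge u(\xi)+u(-\xi)-2u(0)\ge\tfrac12s^2=\tfrac12\rho^2\|A_j\|,$$
which proves the claim. Along a subsequence $A_j\to A\in\mathcal A_1$.

For any fixed $x$ and large $j$ we have $E_{A_j}(x,r_j/2)\subset E_{A_j}(0,r_j)$. Apply Lemma \ref{reg} in the smaller ellipsoid, with $j$ large depending on $x$ and $r$. For all $x\in\R^n$ and $r\ge r_0$ we obtain a quadratic polynomial $P_{x,r}$ with
\begin{equation}\label{unif}
\|u-P_{x,r}\|_{B(x,2r)}\le C\ve(r)r^2,\qquad\|D^2P_{x,r}-A\|\le C\ve^*(r).
\end{equation}
Here $C$ and $r_0$ depend only on $n,\omega,A$. In particular $u-q_A$ is within $o(r^2)$ of an affine function on $B_r$. Comparing these affine functions for consecutive dyadic radii gives $u=q_A+o(|x|^2)$.

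We shall also need
\begin{equation}\label{grad}
\|\nabla u-\nabla P_{x,r}\|_{L^\infty(B(x,r))}\le C\ve(r)r.
\end{equation}
For $y\in B(x,r)$ consider the chain $P_{x,r},P_{y,r},P_{y,r/2},\dots$, ending at a radius in $[r_0,2r_0)$. By (\ref{unif}), the gradients at $y$ of two consecutive members at scale $s$ differ by at most $C\ve(s)s$. These errors add up to at most $C\ve(r)r$. By convexity, the last gradient is within $Cr_0\le C\ve(r)r$ of every subgradient of $u$ at $y$. This proves (\ref{grad}).

For existence take $A=I$, and solve $Mu_R=\nu$ in $B_R$ with $u_R=q$ on $\partial B_R$. By Lemmas \ref{hom} and \ref{reg}, $u_R$ is $C\ve^*(r)$-flat in $B_r$ for $r_0\le r\le R$. After subtracting a supporting affine function at $0$, we have
$$0\le u_R(x)\le u_R(x)+u_R(-x)-2u_R(0)\le Cr^2\quad\mbox{in }B_r.$$
A subsequence converges to an entire solution which is $C\ve^*(r)$-flat in every large $B_r$. This solution equals $q+o(|x|^2)$.

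\step{Step two: Two solutions with the same measure}

In the next lemma nothing is assumed about the common measure.

\begin{lem}\label{harm}
For every $\tau>0$ there is $\eta=\eta(n,\tau)>0$ with the following property. Let $v,w$ be convex and $\eta$-flat in $B=B(x,r)$, with $Mv=Mw$, and put $h=v-w$. Then there is a harmonic function $H$ in $B$ with
$$\|H\|_B\le\|h\|_B,\qquad\|h-H\|_{B(x,r/2)}\le\tau\|h\|_B.$$
\end{lem}

\begin{proof}
Take $B=B_1$, and consider pairs $v_j\ne w_j$ whose flatness tends to zero. It suffices to show that a subsequence of $h_j/\|h_j\|_B$ converges locally uniformly to a harmonic function.

Subtracting one affine function from both, we assume $w_j\to q$ uniformly. A best affine approximation of $h_j$ has norm at most $2\|h_j\|_B$, so we may also subtract it from $v_j$. Thus we may assume $v_j\to q$ uniformly and $0<a_j:=\|h_j\|_B\to0$. Put $g_j=h_j/a_j$ and $\mu_j=Mv_j=Mw_j$. Then $\mu_j\to dx$ weakly.

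Fix $t\in\{1,\frac12,\frac13,\dots\}$. Let $\psi_j^+$ and $\psi_j^-$ be the convex envelopes in $B$ of $w_j+tg_j$ and $v_j-tg_j$, and let $K_j^\pm$ be their contact sets. We claim that, once $a_j<t$,
\begin{equation}\label{env}
M\psi_j^\pm\le\mathbf 1_{K_j^\pm}\,\mu_j.
\end{equation}

First, $M\psi_j^+$ vanishes off $K_j^+$. Indeed, in a small ball about a point outside $K_j^+$, replace $\psi_j^+$ by the solution of $M\psi=0$ with the same boundary values. The result is a convex minorant of $w_j+tg_j$ lying above $\psi_j^+$, so it equals $\psi_j^+$.

Next put $s=a_j/t$. The convex function $z=(1-s)w_j+s\psi_j^+$ satisfies $z\le v_j$, with equality on $K_j^+$. At points of $K_j^+$ we thus have $\partial z\subset\partial v_j$, so $Mz\le\mu_j$ on $K_j^+$. In terms of densities with respect to a common measure, Lemma \ref{mink} gives
$$(1-s)\mu_j^{1/n}+s(M\psi_j^+)^{1/n}\le\mu_j^{1/n}\quad\mbox{on }K_j^+.$$
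This proves (\ref{env}) for the plus sign. Exchanging $v_j$ and $w_j$ gives the minus sign.

Pass to a subsequence along which $\psi_j^\pm\to\psi^\pm_t$ locally uniformly for every $t$. Let
$$g_*(x)=\liminf_{j\to\infty,\ y\to x}g_j(y),\qquad g^*(x)=\limsup_{j\to\infty,\ y\to x}g_j(y).$$
Then $-1\le g_*\le g^*\le1$, and
$$M\psi_t^\pm\le dx,\qquad|\psi_t^\pm-q|\le t,\qquad\psi_t^+\le q+tg_*,\qquad\psi_t^-\le q-tg^*.$$

We show that $g_*$ is superharmonic. Let a smooth $\varphi$ touch $g_*$ from below at $x_0$. Changing $\varphi$ away from $x_0$, we assume $\varphi\le g_*$ in $B$ and $\varphi=-2$ near $\partial B$. Then $g_j\ge\varphi-o(1)$ uniformly in $B$. For small $t$ the function $q+t\varphi$ is convex, so $q+t\varphi\le\psi_t^+\le q+tg_*$, with equality at $x_0$. Theorem A(a) gives $\det(I+tD^2\varphi(x_0))\le1$, and letting $t\to0$ gives $\Delta\varphi(x_0)\le0$. In the same way $g^*$ is subharmonic.

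Finally we show that $Z=\{g_*<g^*\}$ is a null set. It is contained in the open set $U_t=\{\psi_t^++\psi_t^-<2q\}$. On $K_j^+\cap K_j^-$ we have $\psi_j^++\psi_j^-=v_j+w_j$. So for large $j$ this intersection misses any given compact subset of $U_t$. By (\ref{env}), $M\psi_t^++M\psi_t^-\le dx$ in $U_t$. Therefore
$$M\psi_t^++M\psi_t^-\le(2-\mathbf 1_Z)\,dx\quad\mbox{in }B.$$
As $t\to0$ the left side converges weakly to $2\,dx$. Hence $|Z|=0$.

The mean value inequalities now give $g^*\le g_*$ at every point. So $g_*=g^*$ is harmonic, and $g_j$ converges to it locally uniformly.
\end{proof}

\begin{lem}\label{diff}
Let $\mu$ satisfy (\ref{dini}) and let $0<\alpha<1$. There are positive constants $\eta,r_1,c,C$, depending on $n,\omega,\alpha$, such that the following holds. Let $R\ge r_1$, and let $v,w$ be convex and $\eta$-flat in $B=B(x,R)$, with $Mv=Mw=\mu$. Put $h=v-w$.

(a) There is an affine $\ell$ with $|\ell(x)|+R|\nabla\ell|\le C\|h\|_B$ and
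$$|h(y)-\ell(y)|\le C\Big(\frac{1+|y-x|}R\Big)^{1+\alpha}\|h\|_B,\qquad y\in B.$$

(b) With $Y=\sup_{t>0}t\,\mu(\{|h|>t\}\cap B)$,
$$\|h\|_{B(x,R/4)}\le CR^{-n}Y+Ce^{-cR}\|h\|_B.$$
\end{lem}

\begin{proof}
By Lemma \ref{reg}, $v$ and $w$ are $C(\eta+\ve^*(s_0))$-flat in every ball $B(y,s)$ with $|y-x|\le R/2$ and $s_0\le s\le R/2$. Taking $\eta$ small and $s_0$ large, we can use Lemma \ref{harm} in all these balls with any prescribed $\tau$. Let $r_1=8s_0$.

(a) Let $X(s)=\min_\ell\|h-\ell\|_{B(x,s)}$, attained at $\ell_s$. Apply Lemma \ref{harm} to $v-\ell_s$ and $w$, and expand $H$ to first order at $x$. For $\theta$ small and then $\tau$ small,
$$X(\theta s)\le(C\theta^2+\tau)X(s)\le\theta^{1+\alpha}X(s).$$
Hence $X(s)\le C(s/R)^{1+\alpha}\|h\|_B$ for $s_0\le s\le R$. The same bound holds for $|(\ell_{2s}-\ell_s)(x)|+s|\nabla(\ell_{2s}-\ell_s)|$. Summing over dyadic radii from $s_0$ upward proves (a) with $\ell=\ell_{s_0}$.

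(b) Let $\tau_0=2^{-n-1}$ and $\tau\le\tau_0/16$. Suppose $|h(y)|>\tau_0\|h\|_{B(y,s)}$. By Lemma \ref{harm} and the gradient estimate for $H$, we have $|h|>|h(y)|/2$ in $B(y,c(n)s)$. If $s_0$ is large, this ball has $\mu$-measure at least $cs^n$. So in all cases
$$|h(y)|\le\tau_0\|h\|_{B(y,s)}+Cs^{-n}Y.$$
Starting in $B(x,R/4)$, iterate this with the radii $s_0+2^{-j}R/16$ for $0\le j<J:=\lfloor R/(8s_0)\rfloor$. Their sum is at most $R/4$, so all the balls are admissible. We obtain
$$\|h\|_{B(x,R/4)}\le CR^{-n}Y\sum_j(2^n\tau_0)^j+\tau_0^J\|h\|_B.\qedhere$$
\end{proof}

\step{Step three: Uniqueness}

Lemma \ref{diff}(a) shows that a difference of entire solutions is affine if it grows like $|x|^s$ with $s<2$. So far we only know that it is $o(|x|^2)$. The divergence structure of the equation closes this gap. Below $[\,\cdot\,]$ is the Lipschitz seminorm on $B_1$, and repeated indices are summed.

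\begin{lem}\label{bil}
Let $v,w$ be convex in $B_1$, and let $P,Q$ be quadratic polynomials with $0\le D^2P,D^2Q\le2I$ and $\kappa:=[v-P]+[w-Q]\le1$. Put $h=v-w$ and $N=\int_0^1\cof(tD^2P+(1-t)D^2Q)\,dt$. Then for $\phi\in C_c^\infty(B_1)$ and Lipschitz $g$,
$$\Big|\int\phi\,d(Mv-Mw)-\int hN^{ij}\phi_{ij}\Big|\le C(n)\|D^2\phi\|_{B_1}\big(\kappa[g]+\|h-g\|_{\operatorname{supp}D^2\phi}\big).$$
\end{lem}

\begin{proof}
By mollification we may assume that $v,w$ are smooth in a ball containing the support of $\phi$, and we integrate over this ball. Let $z_t=tv+(1-t)w$ and $P_t=tP+(1-t)Q$. Cofactor matrices of Hessians are divergence free, so the quantity to be estimated equals
\begin{equation}\label{cof}
\int_0^1\!\!\int h\,(\cof D^2z_t-\cof D^2P_t)^{ij}\phi_{ij}\,dx\,dt.
\end{equation}
Let $z$ be a convex combination of $z_t$ and $P_t$. Every minor of $D^2z$ is bounded by $\det(I+D^2z)$. The integral of this determinant is the volume of the image of $x+\nabla z$, which is at most $C$. So replacing $h$ by $g$ in (\ref{cof}) produces an admissible error.

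Now put $\psi=z_t-P_t$ and
$$L_s=\frac{d}{d\tau}\Big|_{\tau=0}\cof D^2(P_t+s\psi+\tau\phi),\qquad0\le s\le1.$$
The matrix $L_s$ is divergence free and compactly supported, and $\int|L_s|\le C\|D^2\phi\|_{B_1}$. By the symmetry of the second derivative of the determinant,
$$(\cof D^2z_t-\cof D^2P_t)^{ij}\phi_{ij}=\int_0^1L_s^{ij}\psi_{ij}\,ds.$$
Finally $|\int gL_s^{ij}\psi_{ij}|=|\int L_s^{ij}g_j\psi_i|\le C\|D^2\phi\|_{B_1}[g]\,\kappa$.
\end{proof}

Let $v,w$ be two solutions of (\ref{ma}) with $A=I$, and let $h=v-w$. Define
$$\Theta(r)=\sup_{|z|\le r}\|\nabla h(\cdot+z)-\nabla h\|_{L^\infty(\R^n)}.$$
Then $\Theta(2r)\le2\Theta(r)$. By (\ref{unif}) and (\ref{grad}), $\Theta$ is finite and $\Theta(r)=o(r)$. Let $N(x,r)$ be the matrix of Lemma \ref{bil} formed from the polynomials $P_{x,r}$ of $v$ and of $w$. By (\ref{unif}),
$$\|N(x,r)-I\|\le C\ve^*(r),\qquad\|N(x,2r)-N(x,r)\|\le C\ve(r).$$

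Fix a smooth radial probability density $\zeta$ supported in $B_{1/8}$. For symmetric $N$ near $I$ put
$$\zeta_{r,N}(y)=\frac{\zeta(N^{-1/2}y/r)}{r^n\sqrt{\det N}},\qquad K(x,r,N)=D^2(h*\zeta_{r,N})(x).$$
Since $K$ is unchanged when an affine function is subtracted from $h$,
$$\|K(x,r,N)\|\le C\frac{\Theta(r)}r,\qquad\|K(x,r,N)-K(x,r,N')\|\le C\|N-N'\|\frac{\Theta(r)}r.$$

The function $\zeta_{1,I}-\zeta_{2,I}$ is radial with integral zero, so it is the Laplacian of a function in $C_c^\infty(B_{1/4})$. Changing variables, $\zeta_{1,N}-\zeta_{2,N}=N^{ij}\partial_{ij}\phi_N$, with $\phi_N$ bounded in $C_c^\infty(B_{1/2})$. Apply Lemma \ref{bil} to $r^{-2}v(x+r\cdot)$ and $r^{-2}w(x+r\cdot)$, using the second derivatives of $\phi_N$ as test functions. By (\ref{grad}), $\kappa\le C\ve(r)$. After subtracting one affine function from $v$ and from its polynomial, the rescaled difference has Lipschitz seminorm at most $C\Theta(r)/r$, and we take it as $g$. This gives
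$$\|K(x,r,N(x,r))-K(x,2r,N(x,r))\|\le C\ve(r)\Theta(r)/r.$$

The same bound then holds for the difference of $K(x,r,N(x,r))$ and $K(x,2r,N(x,2r))$. Sum it over the radii $2^jr$, using that $\Theta(2^jr)/(2^jr)$ decreases to zero. Replacing $N(x,r)$ by $I$ at the end, we find for all $x$ and large $r$
$$\|D^2(h*\zeta_{r,I})(x)\|\le C\ve^*(r)\Theta(r)/r.$$
Since $|\nabla h-\nabla h*\zeta_{r,I}|\le\Theta(r)$ almost everywhere, it follows that
$$\Theta(9r)\le2\Theta(r)+C\ve^*(r)\Theta(r)\le3\Theta(r)$$
for large $r$. Hence $\Theta(r)=O(r^{1/2})$ and $h=O(|x|^{3/2})$.

Apply Lemma \ref{diff}(a) in $B_R$ with $\alpha=\frac34$, and let $R\to\infty$. It shows that $h$ is affine on every ball. Theorem \ref{thm2} is proved. \qed

\step{Step four: Proof of Theorem \ref{thm3}}

Let $\mu,\nu$ satisfy (\ref{dini}), and let $u,w$ be entire solutions of $Mu=\nu$, $Mw=\mu$ with $A=I$. Until the last paragraph of this step we allow $n\ge2$ and assume nothing more about $\nu-\mu$. For a ball $B$, let $u_B$ solve
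$$Mu_B=\mu\ \mbox{ in }B,\qquad u_B=u\ \mbox{ on }\partial B.$$

\begin{lem}\label{rep}
Let $B=B(x,r)$ with $r\ge r_0$. Then $u_B$ is $C\ve^*(r)$-flat in $B$, and
\begin{gather}
\|u-u_B\|_B\le C\min\{\ve^*(r)r^2,\ r\,k(x,r)\},\label{sup}\\
t\,\mu(\{|u-u_B|>t\})\le Cr^2m(x,r)\quad\mbox{for all }t>0.\label{weak}
\end{gather}
\end{lem}

\begin{proof}
By (\ref{unif}), $\|u-w-\ell\|_B\le C\ve^*(r)r^2$ for some affine $\ell$. By comparison the same holds with $u_B$ in place of $u$. This gives the flatness and the first bound in (\ref{sup}).

Write $\nu=f\,d\lambda$, $\mu=g\,d\lambda$, and solve $M\psi=|f^{1/n}-g^{1/n}|^nd\lambda$ in $B$ with $\psi=0$ on $\partial B$. By Lemma \ref{mink}, $M(u+\psi)\ge\mu$ and $M(u_B+\psi)\ge\nu$. Theorem A(b),(c) then gives $|u-u_B|\le-\psi\le Cr\,k(x,r)$.

For (\ref{weak}), subtract an affine function so that $-L\le u,u_B\le0$ in $B$, with $L=Cr^2$. Only $t=sL$ with $0<s\le1$ needs to be considered. The set $\{|u-u_B|>sL\}$ is covered by $F=\{u_B<(1+s)u\}$ and $F'=\{u<(1+s)u_B\}$. By Theorem A(b),
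$$(1+s)\nu(F)\le\mu(F),\qquad(1+s)\mu(F')\le\nu(F').$$
Hence $s\mu(F)\le2m(x,r)$ and $s\mu(F')\le m(x,r)$.
\end{proof}

For a small $c>0$ put
$$W(x;a,b)=\int_a^b\big(t^{1-n}m(x,t)+e^{-ct}k(x,t)\big)\,dt.$$
Let $r$ be large, and let $B',B''$ be balls that contain $B(x,r)$ and lie in $B(x,4r)$. Apply Lemma \ref{diff}(b) to $u_{B'}$ and $u_{B''}$ in $B(x,r)$. By Lemma \ref{rep}, their difference is bounded by $Cr\,k(x,4r)$ and has $Y\le Cr^2m(x,4r)$. Since $m$ and $k$ increase with the radius,
\begin{equation}\label{two}
\|u_{B'}-u_{B''}\|_{B(x,r/4)}\le CW(x;4r,8r).
\end{equation}

Fix $j_0$ large, and let $v_j=u_{B(0,2^j)}$ and $z_j=v_{j+1}-v_j$ for $j\ge j_0$. By (\ref{two}),
\begin{equation}\label{zj}
\|z_j\|_{B(0,2^{j-2})}\le CW(0;2^{j+2},2^{j+3}).
\end{equation}
For $j>j_0$ and $|x|\le2^{j-1}$, consider the chain of balls
$$B(0,2^j)\supset B(x,2^{j-1})\supset B(x,2^{j-2})\supset\dots\supset B(x,2^{j_0}).$$
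Use (\ref{two}) for each consecutive pair, and (\ref{sup}) in the last ball. This gives
\begin{equation}\label{uvj}
|u-v_j|(x)\le CW(x;1,2^{j+2}).
\end{equation}

Under the hypotheses of Theorem \ref{thm3}, $W(0;1,\infty)$ is finite, since $k(0,t)\le Ct$ for $t\ge1$. By (\ref{zj}), $v_j$ converges locally uniformly to an entire solution $v$ of $Mv=\mu$, and $\|v-v_j\|_{B(0,2^{j-2})}$ is bounded. Together with (\ref{sup}) this shows $u-v=o(|x|^2)$. By Theorem \ref{thm2}, $v=w+\ell$ with $\ell$ affine. Letting $j\to\infty$ in (\ref{uvj}) gives $|u-w-\ell|(x)\le CW(x;1,\infty)$. By Fubini's theorem this is the estimate of Theorem \ref{thm3}. \qed

\step{Step five: Proof of Theorem \ref{thm1}}

By H\"older's inequality and (\ref{dec}),
$$m(x,1)\le n\,k(x,1)\big(\mu(B(x,1))^{1/n}+k(x,1)\big)^{n-1}\le C(1+|x|)^{-\beta}.$$
Hence $m(x,r)\le C(r^{n-\beta/2}+r^{n/2})$ for all $x$ and $r\ge1$. The periodic measure $\mu$ satisfies (\ref{dini}) with modulus $C/r$. So $\mu$ and $\nu$ both have Dini mean $1$, and $\ve^*(r)\le Cr^{-\delta}$. Here and below $\delta>0$ may decrease from line to line. Theorem \ref{thm2} provides $A$ and proves (iii). We assume $A=I$.

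\medskip

\emph{The periodic solution.} Let $w=q+o(|x|^2)$ be an entire solution of $Mw=\mu$. Put $\tilde p=w-q$, and let $e$ be a period of $\mu$. By uniqueness $w(\cdot+e)-w$ is affine, so $\tilde p(x+e)-\tilde p(x)=b_e\cdot x+c_e$. For fixed $x$ and integers $j\to\infty$,
$$o(j^2)=\tilde p(jx+je)-\tilde p(jx)=j^2\,b_e\cdot(x+e/2)+O(j).$$
Thus $b_e=0$. The map $e\mapsto c_e$ is then additive, so $c_e=b\cdot e$ for some $b\in\R^n$. Hence $w=q+b\cdot x+p$ with $p$ periodic.

\medskip

\emph{Proof of (i).} It remains to find an entire solution $w$ of $Mw=\mu$ with $u-w=O(\Phi_\beta(|x|))$. Let $\Psi(r)$ be $r^{2-\beta}$ if $\beta<n$, $r^{2-n}\log r$ if $\beta=n$, and $r^{2-n}$ if $\beta>n$. For large $|x|$,
\begin{equation}\label{mk}
\begin{aligned}
&m(x,r)\le Cr^n|x|^{-\beta},&&k(x,r)\le Cr|x|^{-\beta}&&(1\le r\le|x|/2),\\
&m(x,r)\le Cr^{n-2}\Psi(r),&&k(x,r)\le Cr&&(r\ge|x|/2).
\end{aligned}
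\end{equation}
The second line also holds for $x=0$ and $r\ge2$. If $n\ge3$ and $\beta>2$, then $W(x;1,\infty)\le C\Psi(|x|)=C\Phi_\beta(|x|)$, and Theorem \ref{thm3} applies.

Suppose now that $\beta\le2$ or $n=2$. By (\ref{zj}), $|z_j|\le C\Psi(2^j)$ in $B(0,2^{j-2})$. We apply Lemma \ref{diff}(a) to $z_j$ in this ball, increasing $j_0$ if necessary.
\begin{itemize}
\item If $\beta\le1$, take $\alpha=1-\beta/2$. Let $\ell_j$ be the affine function given by the lemma, and put $s=2-\beta/2$.
\item If $\beta>1$, take $\alpha=\frac12$. Let $\ell_j$ be the value of that affine function at $0$, and put $s=1$.
\end{itemize}
In both cases $|\ell_j(0)|+2^j|\nabla\ell_j|\le C\Psi(2^j)$, and
$$|z_j-\ell_j|(x)\le C\Psi(2^j)\big(2^{-j}(1+|x|)\big)^s,\qquad|x|<2^{j-2}.$$
Moreover $\sum_{j\ge J}\Psi(2^j)2^{(J-j)s}\le C\Psi(2^J)$. So $v_J-\sum_{j_0\le j<J}\ell_j$ converges locally uniformly to an entire solution $w$ of $Mw=\mu$. We have
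$$u-w-\sum_{j_0\le j<J}\ell_j=(u-v_J)-\sum_{j\ge J}(z_j-\ell_j).$$
By (\ref{uvj}) and (\ref{mk}), it follows that
\begin{equation}\label{ann}
\Big|u-w-\sum_{j_0\le j<J}\ell_j\Big|\le C\Psi(2^J)\quad\mbox{for }2^{J-5}\le|x|<2^{J-2}.
\end{equation}
On this annulus the sum of the $\ell_j$ is bounded by $C\sum_{j_0\le j<J}2^{J-j}\Psi(2^j)$ if $\beta\le1$, and by $C\sum_{j_0\le j<J}\Psi(2^j)$ if $\beta>1$. In each case this is at most $C\Phi_\beta(2^J)$, which proves (i).

Under the weaker hypothesis of Remark \ref{r3}, the only change in (\ref{mk}) is that $k(x,r)\le Cr|x|^{-\beta/n}$ for $r\le|x|/2$. This adds $C|x|^{-\beta/n}$ to the final estimate.

\medskip

\emph{Proof of (ii).} Let $\beta>n$, $h=u-w$ and $h_R(x)=R^{n-2}h(Rx)$. For large $R$, the oscillation of $h$ on $B_{2R}\setminus B_{R/2}$ is at most $CR^{2-n}$. For $n\ge3$ this follows from (i). For $n=2$ it follows from (\ref{ann}), because the $\ell_j$ are constants.

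Fix a closed annulus $D\subset\R^n\setminus\{0\}$ centered at the origin. For $y\in RD$ let $B=B(y,|y|/2)$. By (\ref{sup}) and (\ref{mk}), $\|u-u_B\|_B\le CR^{2-\beta}$. So $u_B-w$ has oscillation at most $CR^{2-n}$ in $B$. Subtracting a constant and using Lemma \ref{diff}(a), we get
$$|h(z)-h(y)|\le CR^{1-n}(1+|z-y|)+CR^{2-\beta},\qquad z\in B.$$
Together with the oscillation bound, this gives
\begin{equation}\label{lip}
|h_R(x)-h_R(x')|\le C|x-x'|+CR^{-\delta},\qquad x,x'\in D.
\end{equation}
Thus $g_R(x)=\inf_{x'\in D}(h_R(x')+C|x-x'|)$ is $C$-Lipschitz, and it is within $CR^{-\delta}$ of $h_R$ on $D$.

Let $\phi\in C_c^\infty(\R^n)$ be constant near $0$, and choose $D\supset\operatorname{supp}D^2\phi$. Apply Lemma \ref{bil}, in a fixed ball containing $D$, to $R^{-2}u(R\cdot)$ and $R^{-2}w(R\cdot)$. Their difference is $R^{-n}h_R$, and we take $g=R^{-n}g_R$. By (\ref{unif}) and (\ref{grad}) we can choose $D^2P=D^2Q=I$ with $\kappa\le CR^{-\delta}$. We obtain
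$$\int h_R\,\Delta\phi=\int\phi(x/R)\,d(\nu-\mu)+O(R^{-\delta})=\sigma\phi(0)+O(R^{-\delta}).$$
In terms of $G_R(x)=R^{n-2}(h-\sigma\Gamma)(Rx)$, this reads
\begin{equation}\label{flux}
\int G_R\,\Delta\phi=O(R^{-\delta}).
\end{equation}

Let $n\ge3$. By (i) and (\ref{lip}), every sequence $R\to\infty$ has a subsequence along which $G_R$ converges locally uniformly in $\R^n\setminus\{0\}$. By (\ref{flux}) the limit is harmonic. It is bounded by $C|x|^{2-n}$, so it is a multiple of $\Gamma$. Taking $\phi(0)=1$ in (\ref{flux}) shows that the multiple is zero. Hence $h-\sigma\Gamma=o(|x|^{2-n})$.

Let $n=2$. Take a smooth radial probability density $\chi$ supported in an annulus, and put $\chi_2=\frac14\chi(\cdot/2)$. Then $\chi-\chi_2=\Delta\phi$ for some $\phi$ as above. By (\ref{flux}), $\int G_R\chi-\int G_{2R}\chi=O(R^{-\delta})$, so $\int G_{2^j}\chi$ has a limit $c_*$. By (\ref{lip}), every subsequence of $G_{2^j}$ has a further subsequence that converges locally uniformly in the punctured plane. The limit is harmonic, with uniformly bounded oscillation on dyadic annuli, so it has the form $a\log|x|+a'$. Its averages against $\chi$ and $\chi_2$ both equal $c_*$, which forces $a=0$ and $a'=c_*$. Hence $h-\sigma\Gamma\to c_*$ at infinity. Adding $c_*$ to $p$ completes the proof of Theorem \ref{thm1}. \qed

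\end{document}
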